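\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Bl}{{\rm Bl}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\lw}{{\rm lw}}

\title{On blowing up minimal toric surfaces at several points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14M25; Secondary 14C20}
\keywords{Toric surfaces, Cox rings}

\begin{document}

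\begin{abstract}
We show that a minimal toric surface of Picard rank two, blown up at
all four $2$-torsion points of its torus, has finitely generated Cox
ring. This is optimal: up to translation, the sets of $2$-torsion
points are the only configurations with this property for all such
surfaces, even if infinitely near points are allowed. The proof rests
on a generation theorem for centrally symmetric divisor classes which
holds in any Picard rank. We also determine how many very general
points can be blown up, and we show that finite generation for one
point fails for quotients of $(\PP^1)^n$ as soon as $n\geq 3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\PP$ be a complex projective toric surface with big torus $T$,
and let $e\in T$ be the identity. In general the Cox ring of
$\Bl_e\PP$ is not finitely generated~\cite{gk}, and even its
pseudoeffective cone can fail to be polyhedral~\cite{cltu}. Laface and
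Ugaglia proved finite generation when $\PP$ is minimal of Picard rank
two, that is when its fan has four rays, with primitive generators
$\pm\rho_1,\pm\rho_2$~\cite[Thm.~1]{lu1}. They later characterized the
toric surfaces for which the Cox ring of $\Bl_e\PP$ is generated in
multiplicity one, and deduced that the minimal ones of Picard rank two
have this property~\cite[Thm.~3 and Cor.~4]{lu2}.

These results concern a single point. Here we determine all the
configurations of points of $T$ which can take its place. We write
$T[2]$ for the group of the four $2$-torsion points. Given a finite
sequence of point blow-ups $\tilde T\to T$, we denote by $\tilde\PP$
the surface obtained by performing the same blow-ups on $\PP$.

\begin{introthm}
\label{thm:main}
Let $\tilde T\to T$ be a finite sequence of point blow-ups of a
two-dimensional torus. Then the following are equivalent:
\begin{enumerate}
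\item the Cox ring of $\tilde\PP$ is finitely generated for every
minimal toric surface $\PP$ of Picard rank two with big torus $T$;
\item the nef cone of $\tilde\PP$ is polyhedral for every such $\PP$;
\item $\tilde T$ is the blow-up of a subset of a coset of $T[2]$.
\end{enumerate}
In particular the surface $\Bl_{T[2]}\PP$, which has Picard rank six,
has finitely generated Cox ring for every such $\PP$.
\end{introthm}

The positive part comes from the inversion $\iota$ of $T$, which fixes
$T[2]$ and acts on any toric surface with centrally symmetric fan. On
a minimal surface of Picard rank two every divisor class has an
$\iota$-invariant multiple. Once we restrict to invariant classes,
minimality is no longer needed.

\begin{introthm}
\label{thm:sym}
Let $\PP$ be a projective toric surface, of any Picard rank, whose fan
is centrally symmetric. Let $Z\subseteq T[2]$ and $X:=\Bl_Z\PP$. Then
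the ring
\[
 \mathcal R(X)^{\rm sym}:=\bigoplus_{[D]\in\Cl(X)^\iota}H^0(X,D)
\]
is finitely generated. More precisely, it is the part graded by
$\Cl(X)^\iota$ of the subalgebra $\mathcal A$ of the Cox ring generated
by the sections defining the boundary curves, the exceptional curves,
and the strict transforms of the curves $\chi^u=\pm1$, where $u$ runs
over the finite set $\mathcal H$ of Definition~\ref{def:H}.
\end{introthm}

As a consequence, the Seshadri constant at $e$ of a centrally symmetric
lattice polygon equals its lattice width (Corollary~\ref{cor:ses}).
For $\PP$ minimal of Picard rank two, the whole Cox ring of $X$ is a
finite $\mathcal A$-module. It equals $\mathcal A$ when $Z=\{e\}$,
by~\cite{lu2}, but we do not know if this equality holds for larger
$Z$. Our proofs do not depend on~\cite{lu1,lu2}.

For the negative part of Theorem~\ref{thm:main} we produce infinitely
many fibrations by means of elementary transformations. The same tool
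settles the case of very general points, for each surface separately.

\begin{introthm}
\label{thm:gen}
Let $\PP$ be a minimal toric surface of Picard rank two and let
$q:=|\det(\rho_1,\rho_2)|$. The blow-up of $\PP$ at $r\geq1$ very
general points has finitely generated Cox ring if and only if $r=1$ or
$rq\leq 7$.
\end{introthm}

Our surfaces are the quotients of $\PP^1\times\PP^1$ by finite
subgroups of the torus, so one may also ask about higher dimension.
There the statement already fails for one point.

\begin{introthm}
\label{thm:dim}
For every $n\geq3$ there is a finite subgroup $G\subseteq(\CC^*)^n$
such that the Cox ring of $\Bl_e\big((\PP^1)^n/G\big)$ is not finitely
generated.
\end{introthm}

Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:sym} we
show that a Laurent polynomial supported in a centrally symmetric
lattice polygon is a sum of products of binomials which keep its
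multiplicities along $T[2]$, and we deduce Theorem~\ref{thm:sym}. In
Section~\ref{sec:min} we turn to minimal surfaces and prove
Theorems~\ref{thm:main} and~\ref{thm:gen}. Theorem~\ref{thm:dim} is
proved in Section~\ref{sec:dim}, starting from a surface found by
Gonz\'alez Anaya, Gonz\'alez and Karu~\cite{ggk}.

\section{Preliminaries}
\label{sec:pre}

We work over $\CC$. We denote by $M$ the character lattice of $T$, by
$N$ its dual, and by $\Delta_f$ the Newton polygon of a Laurent
polynomial $f\in\CC[M]$. Segments and points count as polygons. Given
a polygon $\Delta$ and $v\in N$, we write $\lw_v(\Delta)$ for the
length of the interval $\langle\Delta,v\rangle$. The lattice width
$\lw(\Delta)$ is the minimum of these lengths for $v\neq0$. For a
finite set $Z\subseteq T$ and $m\in\ZZ^Z$ we set
\[
 L(\Delta,m):=\{f\in\CC[M]\,:\,\Delta_f\subseteq\Delta
 \text{ and }{\rm mult}_zf\geq m_z\text{ for all }z\in Z\}.
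\]

Let $\PP$ be a projective toric surface. We identify the rays $\rho$ of
its fan with their primitive generators, and write $D_\rho$ and
$x_\rho$ for the corresponding curves and Cox variables. To
$D=\sum a_\rho D_\rho$ we associate the polygon
$\Delta_D:=\{u\in M_\RR:\langle u,\rho\rangle\geq-a_\rho\text{ for all }\rho\}$.
If $X=\Bl_Z\PP$, with exceptional curves $E_z$, then
\[
 H^0\Big(X,D-\sum m_zE_z\Big)=L(\Delta_D,m).
\]
Sending $\chi^u$ to
$\prod x_\rho^{\langle u,\rho\rangle+a_\rho}\prod t_z^{-m_z}$ in this
degree identifies the Cox ring $\mathcal R(X)$ with a subalgebra of
$\CC[x_\rho][t_z^{\pm1}]$, in which $t_z$ defines $E_z$
(see~\cite[\S5]{hkl}). We will need two standard facts
(see~\cite{adhl}).

\begin{lemma}
\label{lem:ver}
Let $R$ be a $\CC$-algebra which is a domain, graded by a finitely
generated abelian group $K$. Let $R'$ be its part graded by a subgroup
$K'\subseteq K$.
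\begin{enumerate}
\item If $R$ is finitely generated, then so is $R'$.
\item If $R'$ is finitely generated and $K'$ has finite index, then $R$
is a finite $R'$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Take homogeneous generators of $R$. By Gordan's lemma, the exponents of
the monomials in them whose degree lies in $K'$ form a finitely
generated monoid. This gives (i). For (ii), let $d$ be the index and
let $g\neq0$ be homogeneous. Multiplication by $g^{d-1}$ embeds the
part of $R$ graded by $\deg g+K'$ in the Noetherian ring $R'$.
\end{proof}

\begin{lemma}
\label{lem:nef}
Let $X$ be a normal projective $\mathbb Q$-factorial rational surface
with infinitely many pairwise non-proportional nef classes of square
zero. Then ${\rm Nef}(X)$ is not polyhedral and $\mathcal R(X)$ is not
finitely generated.
\end{lemma}
\begin{proof}
If such a class is the sum of two nef classes $G,G'$, then
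$G^2=G\cdot G'=G'^2=0$, so $G$ and $G'$ are proportional by the Hodge
index theorem. Thus ${\rm Nef}(X)$ has infinitely many extremal rays,
which cannot happen when $\mathcal R(X)$ is finitely generated.
\end{proof}

\section{Centrally symmetric polygons}
\label{sec:sym}

\subsection{Products of binomials}
For $u\in M$ primitive and $\sigma=\pm1$, the curve $\chi^u=\sigma$ is
isomorphic to $\CC^*$ and contains exactly two points of $T[2]$. By a
\emph{binomial product} we mean a Laurent polynomial
\[
 \chi^a\prod_i(\chi^{u_i}-\sigma_i),
 \qquad a\in M,\quad u_i\in M\text{ primitive},\quad\sigma_i=\pm1,
\]
where the product may be empty. Sections of this shape were used to
study toric Seshadri constants in~\cite{hkw}.

\begin{lemma}
\label{lem:prod}
Let $\Delta$ be a lattice polygon with $\lw(\Delta)>0$ and
$\Delta=b-\Delta$, where $b\in M$. Assume that $\tau=\pm1$ and
$m\in\ZZ_{\geq0}^{T[2]}$ satisfy the following:
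\begin{enumerate}
\item $(-1)^{m_z}\chi^b(z)=\tau$ for all $z\in T[2]$;
\item $m_z+m_{z'}\leq\lw_v(\Delta)$ whenever $z\neq z'$ lie on a curve
$\chi^u=\sigma$, with $u\in M$ and $v\in u^\perp$ primitive.
\end{enumerate}
Then there is a binomial product $g\in L(\Delta,m)$ such that
$\chi^b\iota^*g=\tau g$ and $\Delta_g$ contains a vertex of $\Delta$.
\end{lemma}
\begin{proof}
Let $h:=\lw(\Delta)$. After a translation and a choice of coordinates
$x,y$, with exponents $(i,j)$, we can assume that $\Delta$ lies in the
strip $0\leq j\leq h$ and that the origin is a vertex. Then
$b=(\ell,h)$, and after a shear we have $0\leq\ell\leq h$. Let
$m_1,m_2,m_3,m_4$ be the values of $m$ at $(1,1)$, $(1,-1)$, $(-1,1)$,
$(-1,-1)$. By (i) we have $\tau=(-1)^{m_1}$ and
\begin{equation}
\label{eq:par}
 m_2\equiv m_1+h,\qquad m_3\equiv m_1+\ell,\qquad
 m_4\equiv m_1+\ell+h\pmod 2.
\end{equation}
Applying (ii) to the curves $x=\pm1$ we get $m_1+m_2\leq h$ and
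$m_3+m_4\leq h$. Set
\[
 c_0:=\max(m_1+m_3,\,m_2+m_4)-h,\qquad
 c_1:=\max(m_1+m_4,\,m_2+m_3)-h.
\]
Then $c_0\equiv h-\ell\pmod 2$ and $c_0\leq h$. Moreover
$c_0+c_1\leq h$, because $c_0+c_1+2h$ is the sum of some $2m_i$ and of
either $m_1+m_2$ or $m_3+m_4$.

For $k\in\RR$ let $w(k)$ be the width of $\Delta$ with respect to the
linear form $i-kj$. Since $\Delta$ lies in the strip, the function $w$
is $h$-Lipschitz. Since $0,b\in\Delta$, we have $w(k)\geq|\ell-kh|$.
The definition of $h$, and (ii) for the curves $y=\pm1$ and
$x^2y=\pm1$, give
\begin{equation}
\label{eq:w}
 w(0),\,w(1)\geq h,\qquad\qquad w(0),\,w(2)\geq h+c_0.
\end{equation}
We look for $g$ of the form
\[
 g=\prod_{i=1}^h(x^{k_i}y-\sigma_i),\qquad \sum k_i=\ell.
\]
Let $n_0$ and $n_1$ be the numbers of even and of odd $k_i$, so that
$n_0+n_1=h$ and $n_1\equiv\ell\pmod 2$.

\smallskip
\emph{Choice of the exponents.}
We claim that the $k_i$ can be chosen with $n_0\geq c_0$,
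$n_1\geq c_1$ and $\Delta_g\subseteq\Delta$. The polygons $\Delta_g$
and $\Delta$ are both symmetric about $b/2$. Hence the inclusion holds
as soon as the width $\varphi(k):=\sum|k-k_i|$ of $\Delta_g$ is at
most $w(k)$ for all real $k$. Outside the smallest interval containing
the $k_i$ this is automatic, as $\varphi(k)=|\ell-kh|$ there.

If $h-\ell\geq c_0$ and $\ell\geq c_1$, we take $h-\ell$ exponents
equal to $0$ and $\ell$ equal to $1$. For $0\leq k\leq1$ the Lipschitz
bound and~\eqref{eq:w} give
\[
 \varphi(k)=(h-\ell)k+\ell(1-k)\leq h\max(k,1-k)\leq w(k).
\]
Otherwise we can assume that $h-\ell<c_0$. Indeed, the change of
coordinates $(i,j)\mapsto(j-i,j)$ preserves our normalization, and
exchanges $\ell$ with $h-\ell$ and $c_0$ with $c_1$. Put
$\gamma:=(c_0-h+\ell)/2$, which is a positive integer. We take
$h-\ell+\gamma$ exponents equal to $0$, $h-c_0$ equal to $1$ and
$\gamma$ equal to $2$. Then $\sum k_i=\ell$, $n_0=c_0$ and
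$n_1=h-c_0\geq c_1$. The function $\varphi$ is $h$-Lipschitz and
$\varphi(1)=c_0$, so for $0\leq k\leq2$ we get
\[
 \varphi(k)\leq c_0+h|k-1|=h+c_0-h\min(k,2-k)\leq w(k),
\]
again by~\eqref{eq:w}. This proves the claim.

\smallskip
\emph{Choice of the signs.}
Suppose that $\sigma_i=1$ for exactly $a_0$ of the even $k_i$ and
$a_1$ of the odd ones. The multiplicities of $g$ at the four points are
then
\[
 \mu_1=a_0+a_1,\qquad h-\mu_1,\qquad \mu_3=a_0+n_1-a_1,\qquad h-\mu_3.
\]
Solving for $a_0\in[0,n_0]$ and $a_1\in[0,n_1]$, we see that a pair of
integers $(\mu_1,\mu_3)$ occurs if and only if
\begin{equation}
\label{eq:mu}
 |\mu_1-n_1|\leq\mu_3\leq h-|\mu_1-n_0|
 \quad\text{and}\quad \mu_1+\mu_3\equiv n_1\pmod2.
\end{equation}
Consider the three non-empty intervals
\[
 [m_1,\,h-m_2],\qquad \{\mu:|\mu-n_1|\leq h-m_4\},\qquad
 \{\mu:|\mu-n_0|\leq h-m_3\}.
\]
The first one meets the other two because $n_0\geq c_0$ and
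$n_1\geq c_1$. The last two meet because
$|n_0-n_1|\leq h\leq 2h-m_3-m_4$. Thus the largest of the three left
endpoints lies in all of them, and we call it $\mu_1$.
By~\eqref{eq:par} each left endpoint has the parity of $m_1$, so
$\mu_1\equiv m_1\pmod 2$. Set $\mu_3:=\max(m_3,|\mu_1-n_1|)$. Then
$m_3\leq\mu_3\leq h-m_4$. Moreover~\eqref{eq:mu} holds. The parity
follows from~\eqref{eq:par}. The upper bound follows from the third
interval and from $|\mu_1-n_0|+|\mu_1-n_1|\leq h$, which is true since
$0\leq\mu_1\leq h$.

With these signs $g\in L(\Delta,m)$. Finally $0\in\Delta_g$ and
$\chi^b\iota^*g=\prod(-\sigma_i)\,g=(-1)^{\mu_1}g=\tau g$.
\end{proof}

\begin{proposition}
\label{prop:span}
Let $\Delta$ be a centrally symmetric lattice polygon and let
$m\in\ZZ^{T[2]}$. Then $L(\Delta,m)$ is spanned by the binomial
products that it contains.
\end{proposition}
\begin{proof}
We use induction on the number of lattice points of $\Delta$. Write
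$\Delta=b-\Delta$, with $b\in M$. The map
$f\mapsto f^*:=\chi^b\iota^*f$ is a linear involution of
$L(\Delta,m)$, so it is enough to treat an $f\neq0$ with
$f^*=\tau f$, where $\tau=\pm1$. We can increase $m$ and assume that
$m_z={\rm mult}_zf$ for all $z$. Since $\Delta_f=b-\Delta_f$, by
induction we can also assume that $\Delta=\Delta_f$.

Suppose that $f=(\chi^u-\sigma)f'$, with $u$ primitive and
$\sigma=\pm1$. Then $\chi^{b-u}\iota^*f'=\pm f'$, so $\Delta_{f'}$ is
centrally symmetric. It has fewer lattice points than
$\Delta=\Delta_{f'}+[0,u]$. We conclude by applying the induction
hypothesis to $f'$, with its own multiplicities, and multiplying by
$\chi^u-\sigma$.

Suppose now that $f$ has no such factor. Its restriction to a curve
$\chi^u=\sigma$ is a non-zero Laurent polynomial in one variable, with
at most $\lw_v(\Delta)$ zeros in $\CC^*$ counted with multiplicity.
This gives condition (ii) of Lemma~\ref{lem:prod}. Condition (i)
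follows by comparing the initial forms of $f^*$ and $\tau f$ at $z$,
because $\iota$ acts as $-1$ on the tangent space at $z$. If
$\lw(\Delta)=0$, then (ii) forces $m=0$ and the monomials suffice.
Otherwise let $g$ be given by the lemma, and let $a$ be a vertex of
$\Delta$ lying in $\Delta_g$. Choose $c\in\CC$ so that $\chi^a$ does
not appear in $f-cg$. Since $(f-cg)^*=\tau(f-cg)$, the monomial
$\chi^{b-a}$ does not appear either. Thus $f-cg$ is supported in the
convex hull of $(\Delta\cap M)\setminus\{a,b-a\}$. This is centrally
symmetric and has fewer lattice points, so induction applies.
\end{proof}

\subsection{Invariant classes}
Let $\PP$, $Z$ and $X$ be as in Theorem~\ref{thm:sym}. For $u\in M$ put
$x^{u^\pm}:=\prod x_\rho^{\max(0,\pm\langle u,\rho\rangle)}$. If $u$ is
primitive and $\sigma=\pm1$, the strict transform $C_u^\sigma\subseteq X$
of the curve $\chi^u=\sigma$ is defined by
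\[
 f_u^\sigma:=(x^{u^+}-\sigma x^{u^-})
 \prod_{z\in Z,\ \chi^u(z)=\sigma}t_z^{-1}\ \in\ \mathcal R(X).
\]

\begin{definition}
\label{def:H}
The lines $\rho^\perp$ divide $M_\RR$ into finitely many strictly
convex cones. We denote by $\mathcal H$ the union of their Hilbert
bases, and by $\mathcal A\subseteq\mathcal R(X)$ the subalgebra
generated by the $x_\rho$, the $t_z$ and the $f_u^{\pm1}$ with
$u\in\mathcal H$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We first show that $f_u^\sigma\in\mathcal A$ for every primitive $u$.
If $u\notin\mathcal H$, it lies between two consecutive elements
$u_1,u_2$ of one of the Hilbert bases. These form a basis of $M$, so
$u=\alpha u_1+\beta u_2$ with $\alpha,\beta$ positive and coprime. Let
$u=u'+u''$ be the decomposition into Farey parents, so that $u',u''$
are primitive and have non-negative coordinates in this basis. We have
\[
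 2(\chi^u-\sigma)=(\chi^{u'}-1)(\chi^{u''}+\sigma)
 +(\chi^{u'}+1)(\chi^{u''}-\sigma),
\]
and each of the two products vanishes at both points of $T[2]$ where
$\chi^u=\sigma$. Moreover $x^{u^\pm}=x^{(u')^\pm}x^{(u'')^\pm}$, since
$u',u''$ lie in the same cone. Hence $f_u^\sigma$ is a combination of
$f_{u'}^{1}f_{u''}^{-\sigma}$ and $f_{u'}^{-1}f_{u''}^{\sigma}$ with
coefficients in $\CC[t_z]$, and we conclude by induction on
$\alpha+\beta$.

Now assume that the class of $D-\sum m_zE_z$ is $\iota$-invariant,
where $D=\sum a_\rho D_\rho$. This means that there is $b\in M$ with
$a_{-\rho}-a_\rho=\langle b,\rho\rangle$ for all $\rho$, and then
$\Delta_D=b-\Delta_D$. So the convex hull of $\Delta_D\cap M$ is either
empty or a centrally symmetric lattice polygon. By
Proposition~\ref{prop:span}, with $m_z=0$ for $z\notin Z$, the space
$L(\Delta_D,m)$ is spanned by binomial products. In $\mathcal R(X)$
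each of them is a product of some $f_u^\sigma$ times a monomial in the
$x_\rho$ and $t_z$ with non-negative exponents. Therefore
$\mathcal R(X)^{\rm sym}$ is the part of $\mathcal A$ graded by
$\Cl(X)^\iota$. It is finitely generated by Lemma~\ref{lem:ver}(i).
\end{proof}

For an arbitrary lattice polygon the Seshadri constant at $e$ is known
to lie between $\lw(\Delta)/2$ and $\lw(\Delta)$~\cite[Thm.~4.10]{ai}.
In the symmetric case we can compute it.

\begin{corollary}
\label{cor:ses}
Let $\Delta$ be a two-dimensional centrally symmetric lattice polygon,
and let $H$ be the corresponding ample divisor on its toric surface
$\PP$. For real numbers $m_z\geq0$, the class $G:=H-\sum m_zE_z$ is
nef on $\Bl_{T[2]}\PP$ if and only if condition {\rm(ii)} of
Lemma~\ref{lem:prod} holds. In particular the Seshadri constant of $H$
at $e$ is $\lw(\Delta)$.
\end{corollary}
\begin{proof}
The condition says that $G\cdot C_u^\sigma\geq0$ for all $u,\sigma$, so
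it is necessary. Assume that it holds, and let $C$ be any curve. By
Theorem~\ref{thm:sym} the divisor $C+\iota(C)$ is linearly equivalent
to a sum of curves $D_\rho$, $E_z$ and $C_u^\sigma$. Since $G$ is
$\iota$-invariant, we get $2G\cdot C=G\cdot(C+\iota(C))\geq0$.
\end{proof}

\begin{remark}
The restriction to invariant classes in Theorem~\ref{thm:sym} cannot be
dropped. Every projective toric surface is dominated by one with
centrally symmetric fan. So the examples of~\cite{gk}, together
with~\cite{ok}, give cases where $\mathcal R(X)$ is not finitely
generated.

There is also a geometric reason behind the theorem. If $\PP$ is smooth
and $Z=T[2]$, then $X/\iota$ is a smooth rational surface whose
anticanonical class pulls back to the big divisor $\sum D_\rho$. Its
Cox ring is therefore finitely generated by~\cite{tvv}. This argument,
however, gives no generators.
\end{remark}

\section{Minimal toric surfaces}
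\label{sec:min}

In this section $\PP$ is minimal of Picard rank two and
$q=|\det(\rho_1,\rho_2)|$. Then $\PP$ is the quotient of
$\PP^1\times\PP^1$, with affine coordinates $\xi,\eta$, by the action
$(\xi,\eta)\mapsto(\zeta\xi,\zeta^p\eta)$ of the $q$-th roots of unity,
for some $p$ prime to $q$. The functions $\xi^q$ and $\eta^q$ define
two rulings of $\PP$. The classes $F_1,F_2$ of their general fibers are
nef and $\iota$-invariant, they span $\Cl(\PP)_{\mathbb Q}$, and
\[
 F_1^2=F_2^2=0,\qquad F_1\cdot F_2=q.
\]

\subsection{Elementary transformations}
Assume that $q\geq2$ and $0<p<q$. The characters $x:=\xi^q$ and
$y:=\xi^{-p}\eta$ form a basis of $M$. We attach to the first ruling
the involution of $T$ given by
\[
 \theta(x,y):=\big(x,(xy)^{-1}\big).
\]

\begin{definition}
A subscheme $W\subseteq T$ of length two is \emph{admissible} for the
first ruling if none of the functions $x$, $y$, $xy$ is constant on
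$W$.
\end{definition}

Exchanging $\xi$ and $\eta$ we obtain in the same way characters
$x',y'$, an involution $\theta'$ and a notion of admissibility for the
second ruling. For $q=5$ and reduced $W$, the transformation in the
next lemma appears in~\cite[Lem.~1.1]{lu3}. There it is iterated,
following Dionne and Roth~\cite{dr}, in order to construct a nef class.

\begin{lemma}
\label{lem:elm}
Let $W$ be admissible for the first ruling. Then there is a birational
map $\Phi_W\colon\PP\dashrightarrow\PP$ which lifts to an isomorphism
$\Bl_W\PP\to\Bl_{\theta(W)}\PP$. If $E$ and $E'$ are the exceptional
Cartier divisors of the two blow-ups, the pullback is given by
\[
 F_1\mapsto F_1,\qquad F_2\mapsto F_2+q(F_1-E),\qquad
 E'\mapsto 2F_1-E.
\]
If $W$ is reduced, the exceptional curves satisfy
$E_i'\mapsto F_1-E_i$ for $i=1,2$.
\end{lemma}
\begin{proof}
Since $W$ has length two, it imposes at most two conditions on each of
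the spaces $\langle1,x,xy\rangle$ and $\langle1,y,xy\rangle$. By
admissibility, a non-zero element of either space which vanishes on $W$
has three non-zero coefficients. So we get polynomials
\[
 P_0=1+\alpha_1x+\alpha_2xy,\qquad P_1=1+\beta_1y+\beta_2xy,
\]
vanishing on $W$, with $\alpha_i,\beta_i\neq0$. Define
$\Phi_W(x,y):=(x,\tilde y)$, where $\tilde y:=-\alpha_2P_1/P_0$. This
map is induced by the equivariant map of $\PP^1\times\PP^1$ given by
\begin{equation}
\label{eq:mob}
 (\xi,\eta)\mapsto\left(\xi,\ -\alpha_2\,
 \frac{\xi^p+(\beta_1+\beta_2\xi^q)\,\eta}
 {1+\alpha_1\xi^q+\alpha_2\xi^{q-p}\,\eta}\right).
\end{equation}
It is a family of M\"obius transformations whose entries have degree at
most $q$ in $\xi$. Up to a non-zero constant, the determinant is
\[
 \delta(x):=(1+\alpha_1x)(\beta_1+\beta_2x)-\alpha_2x
 =(\beta_1+\beta_2x)P_0-\alpha_2xP_1.
\]
As $\delta(0)\neq0$ and $\delta$ has degree exactly $2q$ in $\xi$, the
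homogenized determinant does not vanish at $\xi=0,\infty$. Hence
$\Phi_W$ is an automorphism outside the fibers $\delta(x)=0$.

Over $x\in\CC^*$ the surface $\PP$ is $\CC^*\times\PP^1$. Here we can
use $s:=P_0$ as fiber coordinate on the source, and
$\tilde s:=x\tilde y+\beta_1+\beta_2x$ on the target. Then $\Phi_W$ is
given by
\[
 s\,\tilde s=\delta(x).
\]
The closure of this surface in $\CC^*\times\PP^1\times\PP^1$ is at the
same time the blow-up of the source along $\{s=\delta=0\}$ and the
blow-up of the target along $\{\tilde s=\delta=0\}$. The first scheme
is $\{P_0=P_1=0\}$. It has length two and contains $W$, so it is $W$.
On $W$ we have $\beta_1+\beta_2x=-1/y$, so the second scheme is
$\theta(W)$. This gives the isomorphism.

The divisor $\delta=0$ has class $2F_1$ and pulls back to $E+E'$. When
$W$ is reduced, its two fibers pull back to $E_i+E_i'$. Finally, the
$q$-th powers of the numerator and of the denominator
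in~\eqref{eq:mob} are sections of $F_2+qF_1$ on $\PP$. Their base ideal
$(P_0^q,P_1^q)$ pulls back to the ideal of $qE$, which gives the
formula for $F_2$.
\end{proof}

Consider the lattice with basis $F_1,F_2,E_1,\dots,E_r$, where
$r\geq2$, with the intersection form of the blow-up of $\PP$ at $r$
points of $T$. The classes $R_i:=F_i-E_1-E_2$ have square $-2$, and
define reflections
\[
 s_i(G):=G+(G\cdot R_i)R_i.
\]
The pullback in Lemma~\ref{lem:elm} is $s_1$, up to exchanging $E_1$
and $E_2$. The following is the usual degree argument for Cremona
transformations (compare~\cite{na}).

\begin{lemma}
\label{lem:orb}
Let $r\geq2$ and $rq\geq8$. Then the orbit of $F_1$ under the group
generated by $s_1,s_2$ and the permutations of the $E_i$ contains
infinitely many pairwise non-proportional classes.
\end{lemma}
\begin{proof}
For $G=a_1F_1+a_2F_2-\sum m_iE_i$, the number $2(a_1+a_2)-\sum m_i$ is
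preserved by the group, so it equals $2$ along the orbit. In particular
distinct classes of the orbit are not proportional. Take $G$ in the
orbit. After a permutation we have $m_1\leq\dots\leq m_r$, and by
symmetry we can assume that $a_1\leq a_2$. If $a_1+a_2>0$, as is the
case for $F_1$, then
\[
 m_1+m_2\leq\frac2r\sum m_i<\frac4r(a_1+a_2)\leq\frac8r\,a_2\leq qa_2.
\]
Thus $G\cdot R_1=qa_2-m_1-m_2>0$, and $s_1(G)$ has a larger value of
$a_1+a_2$. Repeating this step we get infinitely many classes.
\end{proof}

\subsection{Cox rings}
We can now prove the two results on minimal surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (iii) $\Rightarrow$ (i). After a translation we have
$\tilde\PP=X=\Bl_Z\PP$, with $Z\subseteq T[2]$. The classes $F_1,F_2$
and $E_z$ are $\iota$-invariant, so $\Cl(X)^\iota$ has finite index in
$\Cl(X)$. By Theorem~\ref{thm:sym} and Lemma~\ref{lem:ver}(ii), the Cox
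ring is a finite module over the finitely generated algebra
$\mathcal R(X)^{\rm sym}$.

The implication (i) $\Rightarrow$ (ii) is standard.

We prove (ii) $\Rightarrow$ (iii). If (iii) fails, then either one of
the centers is infinitely near to another, or there are two centers
$z,z'\in T$ with $z/z'\notin T[2]$. In both cases $\tilde T\to T$
factors through the blow-up of a subscheme $W$ of length two, which is
either non-reduced or equal to $\{z,z'\}$. Let $M_W\subseteq M$ be the
group of characters which are constant on $W$. In the first case
$M/M_W$ is a non-zero subgroup of $\CC$. In the second case it is the
subgroup of $\CC^*$ formed by the values $\chi^u(z/z')$. Hence $M/M_W$
is either infinite or cyclic of order at least $3$. So there are an
integer $k\geq3$ and a surjective homomorphism
\[
 \psi\colon M\to\ZZ/k\ZZ\qquad\text{with}\qquad M_W\subseteq\ker\psi.
\]
The group ${\rm SL}(2,\ZZ)$ acts transitively on such surjections, so
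$M$ has a basis of characters $x,y$ with $\psi(x)=-2$ and $\psi(y)=1$.

Let $\PP$ be the minimal surface with $p=1$ and $q=k+4$ whose torus is
identified with $T$ by $x=\xi^q$ and $y=\eta/\xi$. The characters
attached to the second ruling are $x'=\eta^q=xy^q$ and
$y'=\xi/\eta=y^{-1}$. The values of $\psi$ are as follows:
\[
\begin{array}{c|ccc|ccc}
 &x&y&xy&x'&y'&x'y'\\ \hline
 \psi&-2&1&-1&2&-1&1
\end{array}
\]
None of them is zero, since $k\geq3$. The table also shows that
$\psi\circ\theta^*=\psi=\psi\circ\theta'^*$. Therefore any subscheme
$W'$ of length two with $M_{W'}\subseteq\ker\psi$ is admissible for
both rulings, and $\theta(W')$ and $\theta'(W')$ satisfy the same
inclusion.

It follows that, starting from $W$, we can apply Lemma~\ref{lem:elm} to
the two rulings in any order and any number of times. For every word
$w$ in $s_1,s_2$ we obtain an isomorphism $\Bl_W\PP\to\Bl_{W'}\PP$
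whose pullback acts as $w$ on the span of $F_1,F_2,E$. Here $E^2=-2$,
and $E$ plays the role of $E_1+E_2$. In particular $w(F_1)$ is a nef
class of square zero. By Lemma~\ref{lem:orb} with $r=2$, infinitely
many of these classes are pairwise non-proportional. Pulling them back
to $\tilde\PP$, we deduce from Lemma~\ref{lem:nef} that (ii) fails.
\end{proof}

\begin{example}
Let $p=1$ and $q=7$, and let $\omega$ be a primitive cube root of
unity. The blow-up of $\PP$ at the four points $(x,y)=(\pm1,\pm1)$ has
finitely generated Cox ring. On the other hand, the case $k=3$ of the
above proof shows that its blow-up at the two points $(1,1)$ and
$(\omega,\omega)$ does not.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The case $r=1$ is contained in Theorem~\ref{thm:main}. Suppose that
$rq\leq7$. The blow-up $X$ is a finite quotient of the blow-up $Y$ of
$\PP^1\times\PP^1$ at $rq$ distinct points. Since $K_Y^2=8-rq>0$, the
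class $-K_Y$ is big by Riemann--Roch. A smooth projective rational
surface with big anticanonical class has finitely generated Cox
ring~\cite{tvv}. This property passes to normal projective
$\mathbb Q$-factorial images~\cite[Thm.~1.1]{ok}, hence to $X$.

Suppose now that $r\geq2$ and $rq\geq8$. If $q=1$, then $X$ is the
blow-up of $\PP^2$ at $r+1\geq9$ very general points, which contains
infinitely many $(-1)$-curves~\cite{na}. So let $q\geq2$, and consider
the rational self-map of $T^r$ given by
\[
 (z_1,\dots,z_r)\mapsto
 \big(\theta(z_1),\theta(z_2),\Phi_W(z_3),\dots,\Phi_W(z_r)\big),
 \qquad W=\{z_1,z_2\}.
\]
It is birational, because $\theta$ and each $\Phi_W$ are. On a dense
open subset of $T^r$, Lemma~\ref{lem:elm} gives an isomorphism between
the blow-ups of $\PP$ at a configuration and at its image. Its pullback
is $s_1$, up to exchanging $E_1$ and $E_2$. The same holds for the
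second ruling and $s_2$. There are countably many words in these two
maps and in the permutations of the points. For each word, all the
successive isomorphisms exist on a dense open subset of $T^r$. Thus,
for a very general configuration, every class in the orbit of
Lemma~\ref{lem:orb} is the pullback of $F_1$ under an isomorphism, and
so it is nef of square zero. We conclude by Lemma~\ref{lem:nef}.
\end{proof}

\section{Higher dimension}
\label{sec:dim}

By~\cite[Thm.~1.1]{ggk} there is a lattice triangle
$\Delta\subseteq\RR^2$ such that, on the blow-up at $e$ of its toric
surface, every irreducible curve other than the exceptional curve $E$
has positive self-intersection. Let $H$ be the ample divisor defined by
$\Delta$, and put $\varepsilon:=\sqrt{H^2}$. After replacing $\Delta$
with a multiple, we can assume that $\varepsilon>8$.

\begin{lemma}
\label{lem:tri}
The following hold, also for the lattice translates of the polygons
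involved and of their opposites.
\begin{enumerate}
\item If $f\neq0$ has multiplicity $\nu>0$ at $e$ and
$\Delta_f\subseteq j\Delta$, with $j\in\ZZ_{\geq0}$, then
$\nu<\varepsilon j$.
\item If $0<\varepsilon'<\varepsilon$ and $d$ is large enough, then
every $d$-jet at $e$ is the jet of a Laurent polynomial supported in
$\lceil d/\varepsilon'\rceil\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
An irreducible curve other than $E$ has class $aH-\mu E$, with $a>0$
and $\mu<\varepsilon a$. Summing over the components of the curve
defined by $f$ we get (i). It also follows that $H-\varepsilon E$ is
nef, so the Seshadri constant of $H$ at $e$ is $\varepsilon$.
By~\cite[Thm.~5.1.17]{la} this constant is the limit of $s_j/j$, where
$s_j$ is the largest order of the jets at $e$ separated by $jH$. This
gives (ii). For translates and opposites, multiply by a monomial or
apply $\iota$.
\end{proof}

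We now place $\Delta$ at a corner of a parallelepiped of small lattice
width. Slicing a polytope along such a direction is also the starting
point of the examples in~\cite{gk,gk2}.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $p_1,p_2,p_3$ be the vertices of $\Delta$, and let
\[
 \Pi:=[0,(p_1,1)]+[0,(p_2,1)]+[0,(p_3,1)]\subseteq\RR^3.
\]
Since $\Pi$ is a parallelepiped, its toric variety $\PP$ is a quotient
of $(\PP^1)^3$ by a finite subgroup of the torus. Let $H_\Pi$ be the
ample divisor of $\Pi$, and let $D:=H_\Pi-4E$ on $\Bl_e\PP$. By
Lemma~\ref{lem:ver}(i), for $n=3$ it is enough to show that
$R:=\bigoplus_{k\geq0}H^0(kD)$ is not finitely generated. The same ring
arises from the pullback of $H_\Pi$ to $\PP\times(\PP^1)^{n-3}$, so
this settles every $n\geq3$.

For $0\leq j\leq3k$, the slice of $k\Pi$ at height $j$ is
\[
 \Pi_{k,j}=\Big\{\sum\lambda_ip_i\,:\,0\leq\lambda_i\leq k,\
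 \sum\lambda_i=j\Big\}.
\]
It is contained in $j\Delta$ and in a lattice translate of
$-(3k-j)\Delta$. Conversely, it contains a lattice translate of
$i\Delta$ or of $-i\Delta$ for every integer
$0\leq i\leq\min(j,3k-j,k/2)$. Indeed, by symmetry we can assume that
$j\leq3k/2$. Then $j-i$ is the sum of three integers $c_l\in[0,k-i]$,
and $\sum c_lp_l+i\Delta\subseteq\Pi_{k,j}$.

A Laurent polynomial supported in $k\Pi$ can be written as
\[
 f=\sum_{j=0}^{3k}f_j(x,y)z^j=\sum_{d\geq0}g_d(z).
\]
Here $f_j$ is supported in $\Pi_{k,j}$, and the second sum is the
Taylor expansion along the curve $x=y=1$. Thus $g_d\in V_d[z]$, where
$V_d$ is the space of forms of degree $d$ in $x-1$ and $y-1$. We have
$f\in H^0(kD)$ if and only if $(z-1)^{4k-d}$ divides $g_d$ for all
$d<4k$. Let $\nu(f)$ be the smallest $d$ with $g_d\neq0$, which defines
a valuation, and set $\lambda_0:=\varepsilon/(\varepsilon-2)<4/3$. We
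claim that
\begin{equation}
\label{eq:inf}
 \inf\{\nu(f)/k\,:\,k>0,\ 0\neq f\in H^0(kD)\}=\lambda_0,
\end{equation}
and that the infimum is not attained. If $R$ were finitely generated,
the infimum would be attained at one of its homogeneous generators. So
the claim implies the theorem.

We first prove that $\nu:=\nu(f)>\lambda_0k$. We can assume that
$\nu<4k$. Let $j_0\leq j_1$ be the extreme exponents of $z$ in $g_\nu$.
The divisibility condition gives $j_1-j_0\geq4k-\nu$, that is
\[
 \nu\geq k+j_0+(3k-j_1)>0.
\]
Both $f_{j_0}$ and $f_{j_1}$ have multiplicity $\nu$ at $(1,1)$. By
Lemma~\ref{lem:tri}(i) we get $\nu<\varepsilon j_0$ and
$\nu<\varepsilon(3k-j_1)$. Hence $\nu>k+2\nu/\varepsilon$, as required.

Now fix $\lambda$ with $\lambda_0<\lambda<4$, and choose
$\varepsilon'\in(8,\varepsilon)$ with $\lambda(1-2/\varepsilon')>1$.
Let $k$ be large and put $\nu:=\lceil\lambda k\rceil<4k$. For
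$\nu\leq d<4k$ the integer $i_d:=\lceil d/\varepsilon'\rceil$ satisfies
$i_d\leq k/2$ and $d-2i_d\geq k$. The second inequality says that the
interval
\[
 J_d:=[i_d,\,3k-i_d]
\]
has length at least $4k-d$. For $j\in J_d$ the slice $\Pi_{k,j}$
contains a lattice translate of $\pm i_d\Delta$. So, by
Lemma~\ref{lem:tri}(ii), any $g\in V_d[z]$ with exponents in $J_d$ is
the lowest term in the expansion of a Laurent polynomial supported in
$k\Pi$. We call such a polynomial a lift of $g$.

Start with a lift $f$ of $(x-1)^\nu z^{i_\nu}(z-1)^{4k-\nu}$. For
$d=\nu+1,\dots,4k-1$ in turn, we subtract from $f$ a lift of an element
of $V_d[z]$, chosen so that the new $g_d$ is divisible by
$(z-1)^{4k-d}$. This is possible because any $4k-d$ consecutive powers
of $z$ span $\CC[z]/(z-1)^{4k-d}$, and it does not change the lower
terms. We end with $f\in H^0(kD)$ such that
$\nu(f)=\lceil\lambda k\rceil$. Since $\lambda$ can be taken
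arbitrarily close to $\lambda_0$, this proves~\eqref{eq:inf}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ai}
F.~Ambro and A.~Ito,
\emph{Successive minima of line bundles},
arXiv:1901.09341.

\bibitem{adhl}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface,
\emph{Cox rings},
Cambridge Studies in Advanced Mathematics, vol.~144,
Cambridge University Press, 2015.

\bibitem{cltu}
A.-M. Castravet, A.~Laface, J.~Tevelev, and L.~Ugaglia,
\emph{Blown-up toric surfaces with non-polyhedral effective cone},
J. Reine Angew. Math. \textbf{800} (2023), 1--44.

\bibitem{dr}
C.~Dionne and M.~Roth,
\emph{Seshadri constants on $\PP^1\times\PP^1$, and applications to the
symplectic packing problem}, preprint.

\bibitem{gk}
J.~L. Gonz\'alez and K.~Karu,
\emph{Some non-finitely generated Cox rings},
Compos. Math. \textbf{152} (2016), 984--996.

\bibitem{gk2}
J.~L. Gonz\'alez and K.~Karu,
\emph{Examples of non-finitely generated Cox rings},
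arXiv:1708.09064.

\bibitem{ggk}
J.~Gonz\'alez Anaya, J.~L. Gonz\'alez, and K.~Karu,
\emph{Nonexistence of negative curves},
Int. Math. Res. Not. IMRN (2023), no.~16, 14368--14400.

\bibitem{hkw}
C.~Haase, A.~K\"uronya, and L.~Walter,
\emph{Toric Newton--Okounkov functions with an application to the
rationality of certain Seshadri constants on surfaces},
arXiv:2008.04018.

\bibitem{hkl}
J.~Hausen, S.~Keicher, and A.~Laface,
\emph{Computing Cox rings},
Math. Comp. \textbf{85} (2016), 467--502.

\bibitem{lu1}
A.~Laface and L.~Ugaglia,
\emph{On blowing up minimal toric surfaces},
arXiv:2403.05942.

\bibitem{lu2}
A.~Laface and L.~Ugaglia,
\emph{Multiplicity-one Cox rings of toric point blow-ups},
arXiv:2608.25554.

\bibitem{lu3}
A.~Laface and L.~Ugaglia,
\emph{Irrational Seshadri constants from dihedral orbits},
arXiv:2609.26521.

\bibitem{la}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry. I},
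Springer-Verlag, Berlin, 2004.

\bibitem{na}
M.~Nagata,
\emph{On rational surfaces. II},
Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem{ok}
S.~Okawa,
\emph{On images of Mori dream spaces},
Math. Ann. \textbf{364} (2016), 1315--1342.

\bibitem{tvv}
D.~Testa, A.~V\'arilly-Alvarado, and M.~Velasco,
\emph{Big rational surfaces},
Math. Ann. \textbf{351} (2011), 95--107.

\end{thebibliography}

\end{document}
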